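\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\Um}{\boldsymbol{\mu}}
\newcommand{\Ut}{\boldsymbol{\tau}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{On the Bowditch set of the four--holed sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maloni, Palesi and Tan that Bowditch's conditions define a domain of discontinuity for the mapping class group in the relative $\mathrm{SL}(2,\C)$ character varieties of the four-holed sphere. The proof rests on one escape criterion, and uses neither Fibonacci growth nor attracting subtrees. We also show that the domain is non-empty unless the variety is the Cayley cubic.
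\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In \cite{Bow}, Bowditch studied type-preserving characters of the once-punctured torus by recording the traces of simple closed curves on the complementary regions of a trivalent tree. He found two conditions on these traces, now called the BQ-conditions, which define an open set of characters. Tan, Wong and Zhang \cite{TWZ} allowed an arbitrary boundary trace and proved that the mapping class group acts properly discontinuously on this set. Maloni, Palesi and Tan \cite{MPT} then obtained the corresponding theorem for the four-holed sphere. The method was later adapted to Markoff--Hurwitz varieties \cite{HTZ}, to the three-holed projective plane \cite{MP} and to $\mathrm{SU}(2,1)$ characters \cite{LMP}.

In another direction, Schlich \cite{Sch} used coarse geometry and the combinatorics of simple words to identify Bowditch representations of the four-holed sphere group with simple-stable ones, for actions on Gromov-hyperbolic spaces. Both approaches are surveyed in \cite{CMS}.

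\medskip

Let $S$ be the four-holed sphere and $\mathcal S$ the set of free homotopy classes of essential, non-peripheral simple closed curves on $S$. For $\Ut=(a,b,c,d)\in\C^4$, let $\X_{\Ut}$ be the variety of $\mathrm{SL}(2,\C)$ characters of $\pi_1(S)$ with boundary traces $\Ut$. It is the cubic surface
\begin{equation}\label{eq:vertex}
F(x,y,z):=x^2+y^2+z^2+xyz-px-qy-rz-s=0,
\end{equation}
whose parameters $\Um=(p,q,r,s)$ are
$$p=ab+cd,\quad q=bc+ad,\quad r=ac+bd,\quad s=4-a^2-b^2-c^2-d^2-abcd.$$
Given $K>0$, the \emph{BQ-conditions} on $[\rho]\in\X_{\Ut}$ are:
\begin{itemize}
\item[(BQ1)] $\tr\rho(\gamma)\notin[-2,2]$ for every $\gamma\in\mathcal S$;
\item[(BQ2)] the set of $\gamma\in\mathcal S$ with $|\tr\rho(\gamma)|\le K$ is finite.
\end{itemize}
Our purpose is to give a simpler proof of the main theorem of \cite{MPT}. The explicit constant $K_0$ in the statement is defined in \S\ref{ss:constant}. It is smaller than the constant used in \cite{MPT}, see Remark \ref{rem:constant}.

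\begin{introthm}[Maloni--Palesi--Tan]\label{thmA}
Let $\Ut\in\C^4$ and $K>K_0(\Ut)$. The set $D\subset\X_{\Ut}$ of characters satisfying the BQ-conditions is open, invariant under the mapping class group $\MCG(S)$, and independent of $K$. The action of $\MCG(S)$ on $D$ is properly discontinuous.
\end{introthm}

The proof in \cite{MPT} follows the scheme of \cite{Bow,TWZ}. It orients the edges of the tree and analyses forks, sinks and descending rays. It then proves quasi-convexity and Fibonacci growth, and finally constructs a family of attracting subtrees, with the help of an auxiliary function $H_{\Um}$, and controls them under perturbation.

We replace this scheme by three steps.
\begin{enumerate}
\item Two strict inequalities define when a directed edge is \emph{escaping}. Every edge beyond an escaping edge is escaping, and traces grow along these edges (Lemma \ref{lem:escape}).
\item Under the BQ-conditions, traces are unbounded along every ray (Lemma \ref{lem:ray}).
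\item By K\H{o}nig's lemma, all edges leaving some finite ball are then escaping. This is an open condition, and it gives the uniform growth needed for proper discontinuity.
\end{enumerate}

The tree, and the use of the triangle inequality in the edge relation, are due to Bowditch. The recurrence around a region and the role of degenerate conics are taken from \cite[\S3.2]{MPT}; we reprove the little that we need. Forward-invariant escape conditions are classical for trace maps, see S\"ut\H{o} \cite{Sut} and Roberts \cite{Rob}. In the present setting, growth beyond an edge is known to propagate when the regions on both sides have large values \cite{Bow,TWZ,MPT}, see also \cite{RR1}. The ingredient that we believe to be new is Lemma \ref{lem:key}. It uses the product of the two roots of \eqref{eq:vertex} as well as their sum, and it applies whether or not a small region is present.

\medskip

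A short additional argument shows that $D$ is almost never empty.

\begin{introthm}\label{thmB}
If $\Um\neq(0,0,0,4)$, then $D\neq\emptyset$. If $\Ut\in\R^4$ and $(p,q,r)\ne(0,0,0)$, then $D$ contains real characters.
\end{introthm}

The second statement is \cite[Theorem 5.3]{MPT}, and our construction is a variant of the one given there. The first answers a question of Rebelo and Roeder \cite[Question 5]{RR2}. They proved it for an open set of parameters containing all $(0,0,0,s)$ with $s\neq4$, and showed that $D$ is empty for the Cayley cubic $\Um=(0,0,0,4)$, see \cite[Theorem E and its Corollary]{RR1}.

\medskip

The paper is arranged as follows. Section \ref{s:not} fixes the notation, \S\ref{s:est} contains the estimates, and \S\ref{s:domain} completes the proof of Theorem \ref{thmA}. In \S\ref{s:real} we recover the quasi-convexity property of \cite{MPT} and prove Theorem \ref{thmB}. We close with some remarks in \S\ref{s:conc}.

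\section{Notation}\label{s:not}

The standard description of $\X_{\Ut}$, of the action and of the curves, recalled in \S\ref{ss:action} and \S\ref{ss:tree}, is all that the proofs of Theorems \ref{thmA} and \ref{thmB} take from the literature. See \cite[\S5.2]{Gol}, \cite{CL} and \cite[\S2]{MPT}.

\subsection{The action on the character variety}\label{ss:action}

Let $\gamma_1,\dots,\gamma_4$ be boundary loops with $\gamma_1\gamma_2\gamma_3\gamma_4=1$. The coordinates $x,y,z$ in \eqref{eq:vertex} are the traces of $\gamma_1\gamma_2$, $\gamma_2\gamma_3$, $\gamma_3\gamma_1$. The polynomial $F$ is quadratic in each variable, and we let $\theta_1,\theta_2,\theta_3$ exchange the two roots in $x,y,z$ respectively. For instance $\theta_2(x,y,z)=(x,y',z)$, where
\begin{equation}\label{eq:edge}
y+y'=q-xz,\qquad yy'=z^2+x^2-px-rz-s.
\end{equation}
These involutions define an action of $G=\Z_2*\Z_2*\Z_2$ on $\X_{\Ut}$. The group $\MCG(S)$, taken modulo the boundary twists (which act trivially), is the subgroup of words of even length. We write $|g|$ for the word length of $g\in G$.

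Permuting $(x,y,z)$ and $(p,q,r)$ simultaneously preserves \eqref{eq:vertex}. We use this symmetry freely, and all our constants are invariant under it.

\subsection{The tree $\Sigma$ and Markoff maps}\label{ss:tree}

Let $\Sigma$ be the trivalent tree with vertex set $G$ and an edge of color $i$ between $g$ and $\theta_ig$. A \emph{region} of color $i$ is a bi-infinite line in $\Sigma$ whose edges alternate between the other two colors. (In the usual planar picture, these lines bound the complementary regions.) Three regions pass through each vertex, one of each color, and each contains two of the three edges there. Each edge lies on two regions, which are called \emph{neighbors}.

Given $\xi\in\X_{\Ut}$, place the triple $\xi_g=g\xi$ at the vertex $g$. The $i$-th coordinate is constant along a region $X$ of color $i$, and we call it the \emph{value} $\phi(X)$. The function $\phi$ is the \emph{Markoff map} of $\xi$. We write $x=\phi(X)$, $y=\phi(Y)$ and so on, and let $\Omega_\phi(k)$ be the set of regions with $|\phi(X)|\le k$.

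The tree $\Sigma$ is dual to the Farey triangulation. Its regions correspond bijectively to the curves in $\mathcal S$, and $\phi(X)$ is the trace of the curve corresponding to $X$. Thus the BQ-conditions say that $\phi$ omits $[-2,2]$ and that $\Omega_\phi(K)$ is finite. Replacing $\xi$ by $h\xi$ only permutes the regions, so $D$ is $G$-invariant.

Put $\alpha=\frac12\max\{|p|,|q|,|r|\}$. Suppose an edge of any color lies on $X$ and $Z$, and let $Y,Y'$ be the third regions at its two ends. The first relation in \eqref{eq:edge} gives
\begin{equation}\label{eq:triangle}
|x|\,|z|\le |y|+|y'|+2\alpha .
\end{equation}

\subsection{The constant $K_0$}\label{ss:constant}

For $x\neq\pm2$, the conic $F(x,\cdot,\cdot)=0$ has center
$$y_*=\frac{2q-xr}{4-x^2},\qquad z_*=\frac{2r-xq}{4-x^2},$$
the solution of $2y_*+xz_*=q$, $xy_*+2z_*=r$. Expanding about the center,
\begin{equation}\label{eq:center}
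F(x,y_*+u,z_*+v)=u^2+xuv+v^2+\frac{\Delta(x)}{x^2-4},
\end{equation}
where $\Delta(x)=(x^2-4)(x^2-px-s)+q^2+r^2-qrx$. Let $M$ be the largest of the numbers $|y_*|,|z_*|$, as $x$ runs over the roots of the quartic $\Delta$ other than $\pm2$, and of the analogous numbers for the other two colors. (If there are none, $M=0$.) Set
$$K_0=\max\{M,\ 1+\sqrt{1+2\alpha}\}.$$
From now on we fix $K>K_0$, so that
\begin{equation}\label{eq:K}
K>M,\qquad K>2,\qquad K(K-2)>2\alpha .
\end{equation}

\begin{Remark}\label{rem:constant}
The constant of \cite[Definition 3.9]{MPT} is $K(\Ut)=\max\{2+\alpha,m(\Um),M(\Um)+1\}$. Expanding the product shows that
$$\Delta(x)=(x^2-abx+a^2+b^2-4)(x^2-cdx+c^2+d^2-4).$$
So the centers defining $M$ are among those defining $M(\Um)$, and $M\le M(\Um)$. Also $2+\alpha>1+\sqrt{1+2\alpha}$ if $\alpha>0$. If $\alpha=0$, we use that $m(\Um)>2$: the constant produced in the proof of \cite[Lemma 3.5]{MPT} is at least $12$. Hence $K(\Ut)>K_0$, and our set $D$ is the Bowditch set of \cite{MPT}.
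\end{Remark}

\section{Estimates on Markoff maps}\label{s:est}

Put $A=\max\{1,|p|,|q|,|r|,|s|\}$ and $I=[-2,2]$. For a triple $\xi=(x,y,z)$, put
$$\|\xi\|=\max\{|x|,|y|,|z|\},\qquad \delta(\xi)=\min\{1,\dist(x,I),\dist(y,I),\dist(z,I)\}.$$

\subsection{Escaping edges}

When $z$ is large and $x$ is bounded, the ratios $y/z$ and $y'/z$ have sum close to $-x$ and product close to $1$. If neither is much larger than $1$ in modulus, they are nearly conjugate, and so $x$ is close to $I$. The first lemma makes this precise.

\begin{Lemma}\label{lem:key}
Let $(x,y,z)\in\X_{\Ut}$ and $y'=q-xz-y$. If $|z|\ge16A$, $|y|\le|z|$ and $|y'|\le|z|+1$, then
$$|z|\,\dist(x,I)^2\le16A .$$
\end{Lemma}

\begin{proof}
Let $\sigma=A/|z|\le1/16$, $t=y/z$ and $t'=y'/z$, so that $|t|\le1$ and $|t'|\le1+\sigma$. By \eqref{eq:edge},
$$x=\frac qz-t-t',\qquad tt'-1=\frac{x^2-px-s}{z^2}-\frac rz .$$
The first equation gives $|x|\le 2+2\sigma\le3$. Hence $|x^2-px-s|\le13A\le A|z|$, and the second gives $|tt'-1|\le2\sigma$. Therefore
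$$|t'-\bar t\,|^2=|t'|^2+|t|^2-2\re(tt')\le(1+\sigma)^2+1-2(1-2\sigma)\le9\sigma .$$
Since $-(t+\bar t\,)\in I$, we obtain
$$\dist(x,I)\le|x+t+\bar t\,|=\Big|\frac qz-(t'-\bar t\,)\Big|\le\sigma+3\sqrt\sigma\le4\sqrt\sigma .\qedhere$$
\end{proof}

\begin{Definition}
A directed edge $v\to w$ of $\Sigma$ is \emph{escaping} for $\xi\in\X_{\Ut}$ if
$$\|\xi_w\|>\|\xi_v\|\qquad\text{and}\qquad\|\xi_w\|\,\delta(\xi_w)^2>16A .$$
\end{Definition}

For a given edge, this is an open condition on $\xi$. The first inequality implies that the coordinate which changes along the edge has modulus $\|\xi_w\|$ at $w$. The second implies that $\|\xi_w\|>16A$ and $\delta(\xi_w)>0$.

\begin{Lemma}[Escape lemma]\label{lem:escape}
If $v\to w$ is escaping and $w'\neq v$ is adjacent to $w$, then $w\to w'$ is escaping and $\|\xi_{w'}\|>\|\xi_w\|+1$.
\end{Lemma}

\begin{proof}
Write $\xi_w=(x,y,z)$. By symmetry, assume that $v\to w$ changes the third coordinate and that $\xi_{w'}=(x,y',z)$. Then $|z|=\|\xi_w\|>16A$ and $|z|\dist(x,I)^2>16A$, so Lemma \ref{lem:key} forces $|y'|>|z|+1$. In particular $\dist(y',I)>1$, so $\delta(\xi_{w'})\ge\delta(\xi_w)$. Both claims follow.
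\end{proof}

\subsection{Neighbors around a region}\label{ss:neighbors}

Let $X$ be a region of color $1$ with $x\ne\pm2$. Let $(u_n)_{n\in\Z}$ be the values of its successive neighbors, with color $2$ for even $n$. By the edge relations, $u_{n-1}+xu_n+u_{n+1}$ equals $q$ for odd $n$ and $r$ for even $n$. The same holds for the sequence $u_n^*$ equal to $y_*$ for even $n$ and to $z_*$ for odd $n$. Hence
\begin{equation}\label{eq:rec}
u_n=u_n^*+w_n,\qquad\text{where}\quad w_{n-1}+xw_n+w_{n+1}=0 .
\end{equation}

\begin{Lemma}\label{lem:ray}
If $\xi\in D$, then $\|\xi_v\|$ is unbounded along every infinite ray of $\Sigma$.
\end{Lemma}

\begin{proof}
Suppose that $H_n=\|\xi_{v_n}\|$ is bounded along a ray $v_0,v_1,\dots$. Each region meets the ray in a connected set, and $\Omega_\phi(K)$ is finite. So one of the following two cases occurs.

\smallskip
\noindent\textbf{Case 1:} \emph{the ray eventually runs along one region $X$.} Assume that $X$ has color $1$, and number its neighbors in the direction of the ray. Since $x\notin I$, the roots of $T^2+xT+1$ are $\lambda^{\pm1}$ with $|\lambda|>1$, and \eqref{eq:rec} gives $w_n=B\lambda^n+B'\lambda^{-n}$. Boundedness forces $B=0$. Thus the triples along the ray converge to $(x,y_*,z_*)$, which is therefore a zero of $F$. By \eqref{eq:center}, $\Delta(x)=0$, so $|y_*|,|z_*|\le M<K$. Infinitely many neighbors of $X$ then belong to $\Omega_\phi(K)$, a contradiction.

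\smallskip
\noindent\textbf{Case 2:} \emph{for all large $n$, no region through $v_n$ belongs to $\Omega_\phi(K)$.} For such $n$, choose a region $Z$ through $v_n$ with $|z|=H_n$. It contains one of the two edges of the ray at $v_n$, and \eqref{eq:triangle} for that edge gives
$$KH_n\le2\max\{H_{n-1},H_n,H_{n+1}\}+2\alpha .$$
Hence $h=\limsup H_n$ satisfies $(K-2)h\le2\alpha$. Since $h\ge K$, this contradicts \eqref{eq:K}.
\end{proof}

\section{Domain of discontinuity}\label{s:domain}

Direct all edges of $\Sigma$ away from the vertex $1$. For $N\ge1$, let $E_N$ be the finite set of edges whose head $g$ has $|g|=N$.

\begin{Proposition}\label{prop:konig}
If $\xi\in D$, then for some $N$ every edge of $E_N$ is escaping.
\end{Proposition}

\begin{proof}
No value of $\phi$ lies in $I$, and all but finitely many regions have $|\phi(X)|>K>2$. So $\varepsilon=\inf_v\delta(\xi_v)$ is positive.

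Suppose that every $E_N$ contains a non-escaping edge. By Lemma \ref{lem:escape}, all edges between $1$ and a non-escaping edge are non-escaping. K\H{o}nig's lemma then provides a ray $1=v_0,v_1,\dots$ with no escaping edge. Along it,
$$\|\xi_{v_{n+1}}\|\le\max\{\|\xi_{v_n}\|,\ 16A/\varepsilon^2\}\qquad\text{for all } n .$$
So $\|\xi_{v_n}\|$ is bounded, contrary to Lemma \ref{lem:ray}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $U_N$ be the set of $\xi\in\X_{\Ut}$ such that every edge of $E_N$ is escaping and $\delta(\xi_g)>0$ for all $|g|\le N$. It is defined by finitely many strict inequalities between continuous functions, so it is open. By Lemma \ref{lem:escape} and induction, $U_N\subset U_{N+1}$ and
\begin{equation}\label{eq:growth}
\|g\xi\|>|g|-N\qquad\text{for all }\xi\in U_N\text{ and all } |g|\ge N .
\end{equation}

\emph{Openness.} Proposition \ref{prop:konig} gives $D\subset\bigcup_NU_N$. Conversely, let $\xi\in U_N$. Then $\xi\in U_n$ for all $n\ge N$, so (BQ1) holds. Let $X$ be a region and $g$ its closest vertex to $1$. If $|g|>N$, the edge with head $g$ is escaping and does not lie on $X$. So $\phi(X)$ is the coordinate that changes along this edge, and
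$$|\phi(X)|=\|g\xi\|>|g|-N .$$
Only finitely many regions meet any ball of $\Sigma$, so $\Omega_\phi(k)$ is finite for every $k$. Hence $D=\bigcup_NU_N$. This set is open and does not depend on $K$. Its invariance was noted in \S\ref{ss:tree}.

\emph{Proper discontinuity.} A compact set $C\subset D$ lies in a single $U_N$. If $gC\cap C\neq\emptyset$, then \eqref{eq:growth} gives $|g|\le N+\max_{\xi\in C}\|\xi\|$. There are finitely many such $g$. So $G$, and with it $\MCG(S)$, acts properly discontinuously on $D$.
\end{proof}

\begin{Remark}
Since $D$ is independent of $K>K_0$, it is unchanged if the inequality in (BQ2) is made strict. Since $A$ is continuous in $\Ut$, the inequalities defining $U_N$ are also open in the full character variety. So the same proof shows that the union of the sets $D$ over all $\Ut$ is a domain of discontinuity there.
\end{Remark}

\section{Non-emptiness and the real case}\label{s:real}

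\subsection{Quasi-convexity}

The connectedness statement of \cite[Theorem 3.1]{MPT}, proved there for $k\ge2+\alpha$ after \cite{Bow}, was not needed above. It follows directly from \eqref{eq:triangle}.

\begin{Lemma}\label{lem:conn}
For every Markoff map $\phi$ and every $k\ge1+\sqrt{1+2\alpha}$, the union of the regions in $\Omega_\phi(k)$ is connected (possibly empty).
\end{Lemma}

\begin{proof}
Otherwise, let $P$ be a shortest path in $\Sigma$ joining two different components. By minimality, no edge of $P$ lies on a region of $\Omega_\phi(k)$. Among the regions containing an edge of $P$, choose $Z$ with $|z|$ maximal, so that $|z|>k$. The only other regions meeting $P$ are the two members of $\Omega_\phi(k)$ through its endpoints. Thus all regions meeting $P$ have values of modulus at most $|z|$. For an edge of $P$ on $Z$, inequality \eqref{eq:triangle} gives $k|z|<2|z|+2\alpha$. Hence $k(k-2)<2\alpha$, contrary to the choice of $k$.
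\end{proof}

\subsection{Construction of a Markoff map satisfying the BQ-conditions}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $x=-2-\eta$, with $\eta>0$ small. By \eqref{eq:center}, the triple $\xi=(x,y_*+t,z_*+t)$ lies on $\X_{\Ut}$ when
$$t^2=\frac{\Delta(x)}{\eta^2(4+\eta)} .$$
We claim that, for a suitable choice of $t$ and all small enough $\eta$,
\begin{equation}\label{eq:t}
|x|\le K<|t|,\qquad \re(y_*/t)\ge0,\qquad\re(z_*/t)\ge0 .
\end{equation}

If $p=q=r=0$ and $s\neq4$, then $y_*=z_*=0$ and $|t|^2=|x^2-s|/\eta\to\infty$ as $\eta\to0$, so \eqref{eq:t} holds. If $(p,q,r)\neq(0,0,0)$, then one of $p+q$, $q+r$, $r+p$ is non-zero, and by symmetry we may assume $q+r\neq0$. As $\eta\to0$, both $\eta y_*$ and $\eta z_*$ tend to $-(q+r)/2$. Since $\Delta(-2)=(q+r)^2$, we can choose the sign of $t$ so that $\eta t$ has the same limit, and \eqref{eq:t} holds again. In this second case, if $\Ut$ is real, then $\Delta(x)>0$ for small $\eta$, so $\xi$ is real.

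Let $X$ be the region of color $1$ through the vertex $1$. In \eqref{eq:rec} we have $w_0=w_1=t$. Writing $2+\eta=2\cosh\ell$ with $\ell>0$, we get
$$\frac{w_n}{t}=\frac{\cosh\big((n-\frac12)\ell\big)}{\cosh(\ell/2)}\ge1 .$$
By \eqref{eq:t}, $\re(u_n/t)\ge1$, so $|u_n|\ge|t|>K$ for all $n$. Thus $X$ belongs to $\Omega_\phi(K)$ and no other region meeting $X$ does. Lemma \ref{lem:conn} gives $\Omega_\phi(K)=\{X\}$. As $x\notin I$ and $K>2$, both BQ-conditions hold.
\end{proof}

\begin{Remark}
Suppose that $a,b,c,d$ are real, of modulus greater than $2$, and that $abcd<0$. The real characters then come from $\mathrm{SL}(2,\R)$ representations of relative Euler class $\pm1$, see \cite{BG} and \cite[\S5.1]{MPT}. For $\Ut=(3,3,3,-4)$, for example, we have $p=q=r=-3$. So Theorems \ref{thmA} and \ref{thmB} give a non-empty domain of discontinuity in a component of non-maximal Euler class, which is the second main result of \cite{MPT}.
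\end{Remark}

\section{Concluding remarks}\label{s:conc}

The description $D=\bigcup_NU_N$ gives an explicit test for membership. One explores $\Sigma$ from the base vertex, checks that no value met lies in $[-2,2]$, and abandons a branch as soon as it reaches an escaping edge. The search ends successfully exactly when $\xi\in D$. The test does not involve $K$ or the roots of $\Delta$.

The bound \eqref{eq:growth} is only linear in $|g|$. It is much weaker than the Fibonacci growth proved in \cite{Bow,TWZ,MPT}, which we have not reproved and which remains the natural tool for the convergence of McShane-type series. It would be interesting to know whether an analogue of Lemma \ref{lem:key} also shortens the proofs of proper discontinuity in \cite{HTZ,MP,LMP}.

\end{document}
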